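# The adelic, separated and complete models from one triangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balchin and Greenlees constructed three models for a tensor-triangulated category with one-dimensional Noetherian spectrum: the adelic, separated and complete models. We give one short proof for all three, including the existence of the model structures and the description of their bifibrant objects. In each model, the objects that are declared acyclic turn out to be exactly those whose homotopy pullback vanishes.

## 1. Introduction

### The theorem

Let $\mathcal C$ be a one-dimensional Noetherian model category in the sense of [BG]. Thus $\mathcal C$ is a stable, proper, cellular, symmetric monoidal model category. Its homotopy category $\mathsf T$ is rigidly-compactly generated, with a Noetherian, irreducible, one-dimensional Balmer spectrum. Functors are derived unless we are discussing a Quillen pair.

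Write $L$ for localization at the generic point. For each closed point $m$, let $\Lambda_m$ be completion at $m$ and let $K_m$ be a compact object with support $\{m\}$. Put $A_m=\Lambda_m\mathbf 1$ and $A=\prod_m A_m$. The category $\mathcal C_{\rm ad}$ consists of the modules
$$x=(N\to Q\leftarrow V)\qquad\text{over the diagram of rings}\qquad A\to LA\leftarrow L\mathbf 1 .$$
Its weak equivalences and cofibrations are defined objectwise. Write $j_*V=LA\otimes_{L\mathbf 1}V$ and $e_mM=A_m\otimes_AM$. The diagram $x$ is called

- **wqc** if $LA\otimes_AN\to Q$ is invertible;
- **wqcie** if it is wqc and $e_mj_*V\to e_mQ$ is invertible for every $m$;
- **wqce** if it is wqc and $j_*V\to Q$ is invertible.

Let $R_{\mathcal S}$ denote cellularization at a class $\mathcal S$. The left Bousfield localization $L_\Pi$ inverts the maps of cofibrant objects that become equivalences on tensoring with every $\pi_m=(A_m\to LA_m\leftarrow L\mathbf 1)$. The localization $L_\Lambda$ is defined likewise with $\lambda_m=(K_m\to0\leftarrow L\mathbf 1)$. Explicitly,
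$$\pi_m\otimes x=(e_mN\to e_mQ\leftarrow V),\qquad \lambda_m\otimes x=(K_m\otimes N\to0\leftarrow V).\tag{1}$$

**Theorem A** ([BG, Theorem 4.1 and §4.5]). *The following model structures exist, and there are Quillen equivalences*
$$\mathcal C\ \simeq\ R_{\rm wqce}\mathcal C_{\rm ad}\ \simeq\ L_\Pi R_{\rm wqcie}\mathcal C_{\rm ad}\ \simeq\ L_\Lambda R_{\rm wqc}\mathcal C_{\rm ad}.$$
*The bifibrant objects of the three models are the bifibrant diagrams that are, respectively: wqce; wqcie with $N\cong\prod_me_mN$; and wqc with $N\cong\prod_m\Lambda_mN$.*

The strict algebraic skeletons in Part 2 of [BG] are applications of this theorem under extra hypotheses. We do not treat them.

### Previous proofs

The proof in [BG] obtains the first equivalence from the adelic approximation theorem [BG20], the Cellularization Principle [GS13], and a dévissage of wqce diagrams. It then compares the three models inside a $3\times4$ grid of localizations. Separate arguments handle the vertical, middle and bottom arrows of the grid.

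Parts of the theorem have ∞-categorical counterparts. Balchin, Greenlees, Pol and Williamson [BGPW, §4] construct the adelic model in any finite dimension. Reconstruction from a recollement ([Lu, §A.8], [AMR]) gives a version of the complete model, with complete objects in place of complete $A$-modules. Naumann, Pol and Ramzi [NPR] give a symmetric monoidal fracture square. We use none of these results. To our knowledge, [BG] contains the only previous proof for the separated model, and hence of the whole theorem.

### What is new

We replace the comparisons between models by one computation, Proposition 2(b). It applies to a whole family of models.

Let $D(A)$ be the homotopy category of $A$-modules. Call a localizing subcategory $\mathcal Z\subseteq D(A)$ **admissible** if it is generated by a set and its objects are $L$-local. Define full subcategories of $\operatorname{Ho}\mathcal C_{\rm ad}$ by
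$$\begin{aligned}
\mathcal S(\mathcal Z)&=\{x \text{ wqc}:\ \operatorname{cone}(j_*V\to Q)\in\mathcal Z\},\\
\mathcal N(\mathcal Z)&=\{x\in\mathcal S(\mathcal Z):\ V=0\text{ and }N,Q\in\mathcal Z\}.
\end{aligned}$$
Here $LA$-modules are regarded as $A$-modules. Let $\mathcal C_{\mathcal Z}$ be the left Bousfield localization of $R_{\mathcal S(\mathcal Z)}\mathcal C_{\rm ad}$ that kills $\mathcal N(\mathcal Z)$. Consider the adjoint functors
$$aX=(A\otimes X\to LA\otimes X\leftarrow L\mathbf 1\otimes X),\qquad px=N\times_QV .$$

**Theorem B.** *For every admissible $\mathcal Z$, the model category $\mathcal C_{\mathcal Z}$ exists and has the following properties.*

1. *Its weak equivalences are the maps that induce an equivalence of homotopy pullbacks. In particular, they do not depend on $\mathcal Z$.*
2. *The adjunction $a:\mathcal C\rightleftarrows\mathcal C_{\mathcal Z}:p$ is a Quillen equivalence.*
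3. *Its bifibrant objects are the bifibrant diagrams in $\mathcal S(\mathcal Z)$ with $N\in\mathcal Z^\perp$, that is, with $[M,N]_A=0$ for all $M\in\mathcal Z$.*

Theorem A consists of the three cases
$$\mathcal Z=0,\qquad \mathcal Z_\Pi=\{M: e_mM=0\ \ \forall m\},\qquad \mathcal Z_\Lambda=\{M:K_m\otimes M=0\ \ \forall m\}.$$

Some ingredients are old. Proposition 2(a) is the usual fracture-square argument, as in [Gr] and [BG, Theorem 2.5]. For $\mathcal Z=0$ our proof follows the familiar pattern of formal gluing (compare [Bh, §5]). A form of triangle (3) below, and the module $A/\bigoplus A_m$, are used in [BG, §4.1] to construct the cellularizations.

## 2. Conventions and standard facts

**Localization and completion.** Call $X\in\mathsf T$ *local* if $X\to LX$ is invertible, and *torsion* if $LX=0$. An object that is both local and torsion is zero.

The generic prime is the thick ideal generated by the $K_m$, and a compact object with empty support is zero [Ba]. The basic properties of finite localizations [HPS, §3.3] therefore give:

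- **(T1)** $K_m\otimes K_n=0$ for $m\ne n$.
- **(T2)** $LX=L\mathbf 1\otimes X$, and $X$ is local if and only if $K_m\otimes X=0$ for all $m$.
- **(T3)** $\Lambda_m=\operatorname{Hom}(\Gamma_m\mathbf 1,-)$, where $\Gamma_m\mathbf 1$ lies in the localizing ideal generated by $K_m$. The map $K_m\otimes X\to K_m\otimes\Lambda_mX$ is invertible.

Fix a set $\mathcal G$ of compact generators of $\mathsf T$, closed under shifts.

**Modules.** We keep the conventions implicit in [BG, §§2.3, 3.1]. Each ring $R$ in the diagram is represented by a monoid in $\mathcal C$ with the usual homotopy theory of modules. This means that:

- the projective model structure on $R$-modules is stable, proper and cellular;
- the derived free module on $X$ has underlying object $R\otimes X$;
- the forgetful functor $D(R)\to\mathsf T$ preserves coproducts.

In particular, the modules $A\otimes g$ with $g\in\mathcal G$ generate $D(A)$. We do not need the monoids to be commutative.

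The category $\mathcal C_{\rm ad}$ is then stable, proper and cellular. A diagram is fibrant when $Q$ is fibrant and both maps are fibrations [GS14, Theorem 3.1 and Proposition 3.3]. So the derived functor of $p$ is the homotopy pullback.

Besides $a$, we use the functor
$$bM=(M\to LA\otimes_AM\leftarrow0),$$
which is left adjoint to $x\mapsto N$. Both $a$ and $b$ are left Quillen, because they are so objectwise.

**Bousfield localization.** Let $\mathcal M$ be a stable, proper, cellular model category. Let $\mathcal K\subseteq\operatorname{Ho}\mathcal M$ be a localizing subcategory generated by a set, which we take to be closed under shifts. We use the general existence theorems in the following form.

- **(R)** The cellularization $R_{\mathcal K}\mathcal M$ exists and has the fibrations of $\mathcal M$. Its weak equivalences are the maps inverted by $[k,-]$ for all $k\in\mathcal K$. Its cofibrant objects are the cofibrant objects of $\mathcal M$ in $\mathcal K$, so its homotopy category is $\mathcal K$ [Hi, 5.1.1, 5.1.5]. It is again stable, proper and cellular [BR, 4.6, 4.8, 4.9]. A right Quillen functor on $\mathcal M$ whose derived functor inverts these weak equivalences is right Quillen on $R_{\mathcal K}\mathcal M$ [Hi, 3.3.18].
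- **(L)** The left localization at the maps $0\to k$, for $k$ a generator, exists and has the cofibrations of $\mathcal M$. Its fibrant objects are the fibrant objects of $\mathcal M$ in $\mathcal K^\perp$ [Hi, 4.1.1]. Its weak equivalences are the maps with cone in ${}^\perp(\mathcal K^\perp)$, which equals $\mathcal K$ by (R).

## 3. Proof of Theorem B

**Lemma 1.**

(a) *For $X\in\mathsf T$, the maps $X\to\prod_m\Lambda_mX\to\Lambda_nX$ become invertible on tensoring with $K_n$. Hence the first map has local fibre.*

(b) *Modules over $L\mathbf 1$ or $LA$ are local. For an $A$-module $M$, the map $M\to LA\otimes_AM$ is the localization $M\to LM$.*

*Proof.* (a) Since $K_n$ is dualizable, $K_n\otimes-$ commutes with products. The dual $DK_n$ is a retract of $DK_n\otimes K_n\otimes DK_n$. For $m\neq n$, (T1) and (T3) therefore give
$$K_n\otimes\Lambda_mX=\operatorname{Hom}(DK_n\otimes\Gamma_m\mathbf 1,X)=0.$$
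The remaining factor is $K_n\otimes\Lambda_nX\cong K_n\otimes X$.

(b) An $R$-module $M$ is a retract of $R\otimes M$ in $\mathsf T$, so it is local if $R$ is. The map $M\to LA\otimes_AM$ is inverted by $L$ for the generators $M=A\otimes g$, and hence for all $M$. ∎

Fix an admissible $\mathcal Z$, and write $\mathcal S=\mathcal S(\mathcal Z)$ and $\mathcal N=\mathcal N(\mathcal Z)$. These are localizing subcategories, since all the functors in their definitions are exact and preserve coproducts. Every $aX$ is wqce, so it lies in $\mathcal S$.

Let $x$ be wqc, and let $F$ be the fibre of $N\to Q$. Parallel arrows of a homotopy pullback have the same fibre. By Lemma 1(b), we obtain a triangle
$$F\longrightarrow px\longrightarrow V\qquad\text{with $F$ torsion and $V$ local.}\tag{2}$$

**Proposition 2.**

(a) *The unit $X\to paX$ is invertible for every $X\in\mathsf T$.*

(b) *$\mathcal S\cap\ker p=\mathcal N=b(\mathcal Z)$, where $b(\mathcal Z)$ is the essential image.*

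*Proof.* (a) In $X\to paX\to LX$, the composite has torsion fibre, and so does the second map, by (2). Hence the unit has torsion fibre.

In $X\to paX\to A\otimes X$, the composite has local fibre, by Lemma 1(a) applied to $\mathbf 1$. The second map has the same fibre as $LX\to LA\otimes X$, which is local. Hence the fibre of the unit is also local, so it is zero.

(b) Suppose $x\in\mathcal S$ and $px=0$. By (2), $V\cong\Sigma F$ is both local and torsion, so $V=F=0$. Then
$$N\cong Q\cong\operatorname{cone}(j_*V\to Q)\in\mathcal Z,$$
so $x\in\mathcal N$.

If $x\in\mathcal N$, then $x$ is wqc with $V=0$. So the counit $bN\to x$ is invertible, and $x\in b(\mathcal Z)$.

If $M\in\mathcal Z$, then $M$ is local, so $bM\cong(M\xrightarrow{=}M\leftarrow0)$ by Lemma 1(b). This diagram lies in $\mathcal S$ and has zero homotopy pullback. ∎

*Proof of Theorem B.* **Existence.** Let $x\in\mathcal S$. The cone of the counit $apx\to x$ lies in $\mathcal S$. It is killed by $p$, by Proposition 2(a) and the triangle identity. So Proposition 2(b) gives a triangle
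$$apx\longrightarrow x\longrightarrow bM,\qquad M\in\mathcal Z.\tag{3}$$
Let $Z$ be a set generating $\mathcal Z$. The functors $a$ and $b$ are exact and preserve coproducts. Hence $bZ$ generates $\mathcal N=b(\mathcal Z)$, and by (3) the set $a\mathcal G\cup bZ$ generates $\mathcal S$. Now (R) constructs $R_{\mathcal S}\mathcal C_{\rm ad}$, and (L) constructs $\mathcal C_{\mathcal Z}$ from it.

**Part 1.** We have $[X,p(-)]=[aX,-]$ and $aX\in\mathcal S$, so $p$ inverts the weak equivalences of $R_{\mathcal S}\mathcal C_{\rm ad}$. After cofibrant replacement there, it suffices to consider a map $f$ between objects of $\mathcal S$. Such a map is a weak equivalence in $\mathcal C_{\mathcal Z}$ exactly when its cone lies in $\mathcal N=\mathcal S\cap\ker p$. This says that $pf$ is invertible.

**Part 2.** By the last clause of (R), $a$ is left Quillen into $R_{\mathcal S}\mathcal C_{\rm ad}$, and hence into $\mathcal C_{\mathcal Z}$. Let $X$ be cofibrant and let $y$ be fibrant in $\mathcal C_{\mathcal Z}$. In $\mathsf T$, the adjunct of a map $f:aX\to y$ is
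$$X\xrightarrow{\ \cong\ }paX\xrightarrow{\ pf\ }py .$$
By Part 1, $f$ is a weak equivalence if and only if its adjunct is. This is the definition of a Quillen equivalence.

**Part 3.** By (R) and (L), the bifibrant objects are the bifibrant diagrams in $\mathcal S\cap\mathcal N^\perp$. Now use $\mathcal N=b(\mathcal Z)$ and $[bM,x]=[M,N]_A$. ∎

## 4. Proof of Theorem A

We check that $0$, $\mathcal Z_\Pi$ and $\mathcal Z_\Lambda$ give the three models and are admissible. We then identify the bifibrant objects.

**The definitions match.**

- For $\mathcal Z=0$, we have $\mathcal S=\mathrm{wqce}$ and $\mathcal N=0$.
- For $\mathcal Z_\Pi$, we have $\mathcal S=\mathrm{wqcie}$ by definition. By (1), $\mathcal N$ consists of the objects of $\mathcal S$ killed by every $\pi_m$.
- For $\mathcal Z_\Lambda$, we have $\mathcal S=\mathrm{wqc}$, because every $LA$-module lies in $\mathcal Z_\Lambda$. By (1), $\mathcal N$ consists of the objects of $\mathcal S$ killed by every $\lambda_m$.

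It makes no difference whether "killed" is understood in $\mathcal C_{\rm ad}$ or in its cellularization. Indeed, a cellularly trivial diagram has zero homotopy pullback. For $\lambda_m\otimes x$, this pullback is $(K_m\otimes N)\oplus V$. For $\pi_m\otimes x$ with $x$ wqcie, its vanishing gives $V=0$ and $e_mN\cong e_mQ\cong e_mj_*V=0$, by (2).

**Admissibility.** The case $\mathcal Z=0$ is trivial. The other two subcategories are localizing, and $\mathcal Z_\Lambda$ consists of all local modules by (T2). By Lemma 1(a), the map $K_m\otimes M\to K_m\otimes e_mM$ is invertible for $M=A\otimes g$, and hence for all $M$. Thus $\mathcal Z_\Pi\subseteq\mathcal Z_\Lambda$.

The central idempotents of $A=\prod A_m$ make the $e_m$ orthogonal natural summands of the identity of $D(A)$. So they commute with sums and products, and
$$[e_mM',M]_A=0=[M,e_mM']_A\qquad\text{for all }M\in\mathcal Z_\Pi,\ M'\in D(A).\tag{4}$$
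For $g\in\mathcal G$, put
$$z_g=\operatorname{cone}\Big(\bigoplus_me_m(A\otimes g)\to A\otimes g\Big)\in\mathcal Z_\Pi,\qquad\text{respectively}\qquad z_g=A\otimes Lg\in\mathcal Z_\Lambda .$$
For $M\in\mathcal Z$ we have $[z_g,M]_A=[g,M]$. This follows from (4) in the first case, and from the locality of $M$ in the second. So the $z_g$ are compact in $\mathcal Z$ and detect its zero objects. They therefore generate $\mathcal Z$ [SS, Lemma 2.2.1].

Theorem B now gives the model structures and the Quillen equivalences.

**Bifibrant objects.** By Theorem B(3), it remains to compute $\mathcal Z_\Pi^\perp$ and $\mathcal Z_\Lambda^\perp$. Put $\widehat N=\prod_me_mN$ in the first case and $\widehat N=\prod_m\Lambda_mN$ in the second.

The fibre of $N\to\widehat N$ lies in $\mathcal Z$, by orthogonality of the $e_m$ or by Lemma 1(a), respectively. Also $\widehat N\in\mathcal Z^\perp$. In the first case this is (4). In the second, a local module $M$ has $M\otimes\Gamma_m\mathbf 1=0$, so
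$$[M,\Lambda_mN]_A=[M\otimes\Gamma_m\mathbf 1,N]_A=0.$$
Hence $N\in\mathcal Z^\perp$ exactly when the fibre of $N\to\widehat N$ lies in $\mathcal Z\cap\mathcal Z^\perp=0$, that is, when $N\to\widehat N$ is invertible. ∎

**Remark.** The Balmer spectrum entered only through (T1)–(T3). With the same conventions on modules, both theorems therefore hold for any nonempty set of compact objects satisfying (T1), with $L$ the finite localization away from them. The spectrum need not be Noetherian, irreducible or one-dimensional.
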